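\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{The critical number of small rigid balls in a viscous incompressible fluid.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem to determine how many small rigid balls, free to move and to collide, can be immersed in a viscous incompressible fluid without changing the flow.
A result by Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} says that, in three dimensions, $N$ balls of radius $r$ are negligible when $N$ is slightly smaller than $r^{-3/5}$, and these authors conjecture that the critical number is $r^{-2}$.
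In this paper we prove that it is $|\log r|/r$. Below this number every weak solution is close to a solution of the Navier-Stokes equations, whatever the positions of the balls, and this fails for any positive multiple of it.
The viscosity $\nu$ may also vanish slowly. The critical number is then $|\log r|/(\nu r)$, and below it we obtain the Euler equations without any assumption on the dissipation.
The proof relies on a corrector, similar to Kato's fake layer, attached to the whole cloud.
\end{abstract}

\section{Introduction}

In this paper we study a viscous incompressible fluid which carries a large number $N$ of rigid balls of small radius $r$, with a no-slip condition at their boundaries.
If the balls are held fixed and evenly spread in three dimensions, they are negligible exactly when $Nr \to 0$, cf. \cite{Allaire}.
Free balls should disturb the fluid less, since they can follow it. On the other hand nothing keeps them apart: they may build chains, shells or dense clusters, and rearrange them very quickly.
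Our main result gives the exact number of free balls that the fluid ignores in all cases.
We first recall what is known, together with a related method.

\subsection{A short review of the known results.}

The limit of one shrinking body was studied in \cite{LT,HI,BN}, among others.
Feireisl, Roy and Zarnescu \cite{FRZ} treated a number of bodies which grows like $|\log r|$.
For very heavy balls, which behave like fixed ones, see \cite{BFRZheavy}.
The first polynomial bound, and the best one to our knowledge, is the following. We quote it for bounded densities.

\begin{Theorem}[\cite{BFRZ}]
\label{Known}
Let $d=2$ or $3$ be the dimension and let the viscosity be fixed. Assume that
$$N r^{d/5} |\log r|^{4/5} \to 0 .$$
Then any sequence of weak solutions of the fluid-balls system, with weakly convergent initial data, has a subsequence which converges to a weak solution of the Navier-Stokes equations.
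\end{Theorem}

This result is set in a periodic slab with slip conditions, which is reduced to a torus by reflection. The initial positions are arbitrary and contacts are allowed.
In \cite[Section 2.4]{BFRZ} it is conjectured that the optimal number in this framework, for $d=3$, is of order $r^{-2}$.

When the viscosity vanishes with $r$, convergence to the Euler equations is known for fixed obstacles \cite{ILL,LM,Hofer}, and for one moving body whose density tends to infinity fast enough \cite{You}.

Our method has a counterpart in the theory of the inviscid limit.
Kato \cite{Kato} subtracts from the limit flow a divergence free ``fake'' layer, which solves no equation and only serves to make this flow a legitimate test field.
Sueur \cite{Sueur} showed how to do this for a free rigid body. Fluid and body are described by a single velocity field, the corrected flow has to be rigid in the body, and one energy comparison controls both phases.
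In \cite{Sueur} the layer is built in the frame of the body. A cloud has no such frame, and the main task below is to build a layer without any information on the relative positions of the bodies.

\subsection{The case of a cloud of rigid balls.}

We work in the torus $\T^3=\R^3/\Z^3$. The ball $B_n(t):=B(h_n(t),r)$, for $1 \leq n \leq N$, has constant density $\rho_n$, mass $m_n$ and angular velocity $\Omega_n$. The fluid has density $1$ and fills the rest $\mathcal F(t)$ of the torus. The equations are
\begin{gather}
\label{S1}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+g, \quad \div u=0 \ \text{ for } x\in\mathcal F(t),\\
\label{S2}
u=h_n'+\Omega_n\wedge(x-h_n) \ \text{ for } x\in\partial B_n(t),\\
\label{S3}
m_n h_n''=\int_{\partial B_n(t)}\Sigma \mathbf{n}\, dS+\int_{B_n(t)}\rho_n g\, dx,\\
\label{S4}
\tfrac25 m_n r^2\,\Omega_n'=\int_{\partial B_n(t)}(x-h_n)\wedge\Sigma \mathbf{n}\, dS+\int_{B_n(t)}\rho_n (x-h_n)\wedge g\, dx .
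\end{gather}
Here $g$ is a bounded force, $\mathbf n$ is the normal pointing out of the ball, $\Sigma:=-p\,Id+2\nu D(u)$, and $D(u)$ is the symmetric part of $\nabla u$.

Our aim is to show that the balls disappear in the limit if
\begin{equation}
\label{Cond}
\frac{\nu N r}{|\log r|}\to 0 ,
\end{equation}
and that this condition cannot be weakened.

The logarithm can be understood as follows. An isolated ball follows the flow at almost no cost. Only a cluster of macroscopic length resists it, and a chain of $k$ balls has a capacity of order $kr/\log k$ rather than $kr$.

To build the layer we write a test field as an average of swirls around many axes. A swirl remains divergence free when its profile is changed, and it is rigid on a ball if its profile is constant on the shadow of this ball in the meridian plane. This leaves a scalar problem in two dimensions. The average over the axes then gains half a derivative, which is exactly what is needed.

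\section{Weak formulation and change of variables}

\subsection{Weak solutions}

We extend $u$ to the balls by the formula \eqref{S2} and we set $\rho:=1+\sum_n(\rho_n-1)1_{B_n(t)}$.
Integrals without a domain are taken over $\T^3$.

\begin{Definition}
\label{Weak}
Let $u_0\in L^2(\T^3)$ be divergence free. A weak solution of \eqref{S1}-\eqref{S4} consists of Lipschitz curves $h_n$, such that the open balls $B_n(t)$ are pairwise disjoint, and of a divergence free field
$$u\in L^\infty(0,T;L^2(\T^3))\cap L^2(0,T;H^1(\T^3)),$$
equal to $h_n'+\Omega_n\wedge(x-h_n)$ in $B_n(t)$, with the following two properties.
\begin{enumerate}
\item Let $\varphi\in C^1([0,T]\times\T^3)$ be divergence free, with $D(\varphi(t))=0$ near $\bigcup_n\overline{B_n(t)}$ for each $t$. Then for almost every $t$,
\begin{equation}
\label{WeakF}
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int\Big(\rho u\cdot\partial_t\varphi+\rho\, u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi+\rho g\cdot\varphi\Big),
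\end{equation}
where $u(0)$ stands for $u_0$.
\item For almost every $t$,
\begin{equation}
\label{Energy}
\frac12\Big[\int\rho|u|^2\Big]_0^t+\nu\int_0^t\!\!\int|\nabla u|^2\leq\int_0^t\!\!\int\rho g\cdot u .
\end{equation}
\end{enumerate}
\end{Definition}

This is the notion used in \cite{BFRZ}. Such solutions exist globally in time, see \cite{Feireisl} and, for the torus, \cite[Section 2.2]{BFRZ}.

\begin{Remark}
\label{Lip}
The identity \eqref{WeakF} extends to divergence free fields which are only Lipschitz in $(t,x)$ and satisfy $D(\varphi(t))=0$ in each $B(h_n(t),2r)$. Indeed, since the $h_n$ are Lipschitz, their mollifications in $(t,x)$ are test fields, and their derivatives converge boundedly almost everywhere.
We call these fields admissible.
\end{Remark}

\subsection{Swirls}

Let $\A:=\T^3\times S^2$, with its product measure $d\alpha$. To $\alpha=(b,e)\in\A$ we associate the cylindrical coordinates
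$$\pi_\alpha(x)=(s,z):=\big(|e\wedge(x-b)|,\ e\cdot(x-b)\big).$$
The map $\pi_\alpha:\R^3\to\R^2$ is $1$-Lipschitz. For $0<\lambda\leq 1/20$ let
$$Q:=(\lambda/2,3\lambda)\times(-2\lambda,2\lambda).$$
The solid torus $\pi_\alpha^{-1}(Q)$ has diameter less than $1/2$, so we may regard it as a subset of $\T^3$.
The swirl with profile $w$, supported in $Q$, is the field
$$S_\alpha w(x):=w(\pi_\alpha x)\ e\wedge(x-b).$$
It is divergence free for any $w$. If $w$ is constant on the disc $\D(\pi_\alpha x_0,2r)$ of centre $\pi_\alpha x_0$ and radius $2r$, then $S_\alpha w$ is a rigid velocity in $B(x_0,2r)$.
Moreover
\begin{equation}
\label{Dual}
\int u\cdot S_\alpha w=\int_Q w\,X_\alpha u,\qquad
X_\alpha u(s,z):=s^2\int_{S^2\cap e^\perp}u(b+ze+s\sigma)\cdot(e\wedge\sigma)\,d\sigma .
\end{equation}

Decompositions of divergence free fields into closed curves go back at least to \cite{Smirnov}. We only need the following elementary one.

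\begin{Proposition}
\label{Dense}
Any smooth divergence free field on $[0,T]\times\T^3$ is the limit in $C^1$, as $\lambda\to0$, of fields of the form
\begin{equation}
\label{Form}
\varphi(t,\cdot)=c_0(t)+\int_\A a(t,\alpha)\,S_\alpha G\,d\alpha ,
\end{equation}
where $c_0$ and $a$ are smooth and $G\in C_c^\infty(Q)$.
\end{Proposition}

\begin{proof}
Write the field as $c_0(t)+\curl\mathcal A$.
Take smooth nonnegative functions $\beta_1$ and $\beta_2$, with $\beta_1$ constant on $[0,1]$ and zero on $[2,\infty)$, and $\beta_2$ supported in $[-1,1]$.
Let $\beta(s,z):=\lambda^{-3}\beta_1(s/\lambda)\beta_2(z/\lambda)$, normalized so that $\beta_e:=\beta\circ\pi_{(0,e)}$ has integral $1$.
Then $\curl(e\,\beta\circ\pi_\alpha)=S_\alpha G$ with $G:=-s^{-1}\partial_s\beta$.
For $a:=\frac{3}{4\pi}e\cdot\mathcal A(t,b)$, the integral in \eqref{Form} equals
$$\curl\frac3{4\pi}\int_{S^2}e\,\big((e\cdot\mathcal A)*\beta_e\big)\,de ,$$
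which converges to $\curl\mathcal A$ in $C^1$.
\end{proof}

The next result is the analogue for circles of the classical gain of half a derivative for the X-ray transform, cf. \cite{Natterer}.

\begin{Proposition}
\label{Smooth}
Let $\lambda$ and a compact set $Q'\subset Q$ be fixed. For any $u\in H^1(\T^3)$, and any measurable family $(w_\alpha)$ of functions supported in $Q'$,
\begin{gather}
\label{Sm1}
\int_\A\|X_\alpha u\|^2_{H^{3/2}(Q)}\,d\alpha\leq C\|u\|^2_{H^1},\\
\label{Sm2}
\Big\|\int_\A S_\alpha w_\alpha\,d\alpha\Big\|^2_{H^1}\leq C\int_\A\|w_\alpha\|^2_{H^{1/2}(\R^2)}\,d\alpha .
\end{gather}
\end{Proposition}

The proof is given in the Appendix.

\section{Statement of the main result}

We consider sequences of weak solutions along which $r\to0$, and we omit the index of the sequence. The time $T$ and the force $g$ are fixed. We assume that, for some $\bar\rho\geq1$ and $\nu_0\in[0,1]$,
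\begin{equation}
\label{Hyp}
\bar\rho^{-1}\leq\rho_n\leq\bar\rho,\qquad r^{1/200}\leq\nu\leq1,\qquad\nu\to\nu_0 .
\end{equation}
The limit system is
\begin{equation}
\label{Lim}
\partial_tU+(U\cdot\nabla)U+\nabla P=\nu_0\Delta U+g,\qquad\div U=0\ \text{ in }(0,T)\times\T^3 .
\end{equation}

\begin{Theorem}
\label{Main}
Assume \eqref{Cond} and \eqref{Hyp}.
\begin{enumerate}
\item If $\nu_0>0$ and $u_0\rightharpoonup U_0$ in $L^2$, then a subsequence of $u$ converges, strongly in $L^2((0,T)\times\T^3)$ and weakly in $L^2(0,T;H^1)$, to a weak solution of \eqref{Lim} with initial data $U_0$.
\item If $\nu_0\geq0$, if $U$ is a smooth solution of \eqref{Lim} on $[0,T]$ and if $u_0\to U(0)$ in $L^2$, then
$$\|u-U\|^2_{L^\infty(0,T;L^2)}+\nu\int_0^T\!\!\int|\nabla(u-U)|^2\to0 .$$
\end{enumerate}
\end{Theorem}

\begin{Theorem}
\label{Sharp}
Let $\gamma>0$, $\nu_0\in[0,1]$ and $g=0$. There are a smooth solution $U$ of \eqref{Lim} and a sequence of weak solutions, satisfying \eqref{Hyp} with $\rho_n=1$, such that
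$$\frac{\nu Nr}{|\log r|}\to\gamma,\qquad u_0\to U(0)\text{ in }L^2,$$
and no subsequence of $u$ converges to $U$ in $L^2((0,T)\times\T^3)$. If $\nu_0>0$ one can take $\nu=\nu_0$.
\end{Theorem}

A few comments and open questions are in order.

For fixed $\nu$, Theorem \ref{Main} raises the bound of Theorem \ref{Known} from $r^{-3/5}|\log r|^{-4/5}$ to $r^{-1}|\log r|$.
In Theorem \ref{Sharp} the first conclusion of Theorem \ref{Main} fails too, since the limit would inherit the energy inequality and would equal $U$ by weak-strong uniqueness.
So the conjectured value $r^{-2}$ is not the critical one in the framework of \cite{BFRZ}.

The example of Theorem \ref{Sharp} uses balls in contact, as this framework permits. We do not know whether more balls are allowed when they are initially well separated.
The paper \cite{BFRZ} also covers some unbounded densities and, for smaller $N$, the trajectories of the individual balls. We do not address these two points.

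For $\nu_0=0$, Theorem \ref{Main} is an inviscid limit with no-slip boundaries in which no Kato type condition is assumed. The exponent $1/200$ is not optimal.

The shape of the bodies plays no role in Theorem \ref{Main}. The proof applies to disjoint rigid bodies which contain $B(h_n,\kappa r)$ and are contained in $B(h_n,r)$, where $h_n$ is a point of the body and $\kappa>0$ is fixed.

Finally, in two dimensions a simpler argument replaces the exponent $2/5$ of Theorem \ref{Known} by the optimal exponent $1$. This is Theorem \ref{TwoD} in the Appendix.

\section{Beginning of the proof}

\subsection{Easy part}
\label{Easy}

We first prove Theorem \ref{Sharp}. We arrange the balls in a rigid grid, with the critical scaling found in \cite{CM} for thin fibres.

Let $M\to\infty$ along even integers. Set $\nu:=\nu_0$ if $\nu_0>0$, and $\nu:=1/M$ otherwise.
Let $p$ be an odd integer within distance $1$ of $\exp(3\nu M^2/(2\gamma))$, and let
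$$r:=\frac1{2Mp},\qquad\mathcal L:=\frac1M\Big(\Z+\frac12\Big)\subset r+2r\Z .$$
The centres are the points of $(r+2r\Z)^3$ having at least two coordinates in $\mathcal L$. Then
\begin{equation}
\label{Scal}
N\sim\frac{3M^2}{2r},\qquad|\log r|\sim\frac{3\nu M^2}{2\gamma},
\end{equation}
so that \eqref{Hyp} holds and $\nu Nr/|\log r|\to\gamma$.
The union $\mathcal S$ of the closed balls is connected, is invariant under $x\mapsto-x$, and contains closed lines in the three directions. We choose
$$U:=e^{-4\pi^2\nu_0t}\sin(2\pi x_1)\,e_2,\qquad u_0:=\chi(x_1)\chi(x_3)\sin(2\pi x_1)\,e_2 .$$
Here $\chi:\T\to[0,1]$ is smooth and even, vanishes within distance $2r$ of $\mathcal L$, and equals $1$ beyond distance $3r$.
The field $u_0$ is odd, divergence free, vanishes near $\mathcal S$, and tends to $U(0)$ in $L^2$.

Let $\mathcal V$ be the closure in $H^1$ of the smooth divergence free fields compactly supported in $\T^3\setminus\mathcal S$.
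The Galerkin construction of Leray solutions requires no regularity of the domain, cf. \cite{Temam}. We perform it in the odd fields of $\mathcal V$.
It gives an odd $u\in L^\infty(0,T;L^2)\cap L^2(0,T;\mathcal V)$ which satisfies \eqref{Energy}, and satisfies \eqref{WeakF} for odd $C^1$ test fields with values in $\mathcal V$. For even test fields, each term of \eqref{WeakF} vanishes by parity.

Now let $\varphi$ be as in Definition \ref{Weak}. Near the connected set $\mathcal S$, $\nabla\varphi(t)$ is a constant matrix, which is zero since $\varphi$ is periodic along the lines of $\mathcal S$.
Hence $\varphi$ is the sum of a constant $c_0(t)$, which is even, and of a field with values in $\mathcal V$. Therefore $u$ is a weak solution, with all the balls at rest.

Assume that $u\to U$ in $L^2((0,T)\times\T^3)$ along a subsequence, and set $v:=u-U$.
After a further extraction, pick $t>0$ such that $u(t)\to U(t)$ in $L^2$ and \eqref{Energy} holds. Comparing \eqref{Energy} with the energy equality of $U$ gives
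$$\limsup\ \nu\int_0^t\!\!\int|\nabla u|^2\leq\nu_0\int_0^t\!\!\int|\nabla U|^2 .$$
Since $\nu\int_0^t\!\int\nabla u:\nabla U=-\nu\int_0^t\!\int u\cdot\Delta U$ converges to the same right hand side, we get
\begin{equation}
\label{Dis}
\nu\int_0^t\!\!\int|\nabla v|^2\to0 .
\end{equation}
Let $x_1$ be within distance $r/2$ of $r+2r\Z$. Cut the section $\{x_1\}\times\T^2$ into $M^2$ squares $q$ of side $1/M$ centred on $\mathcal L^2$.
At the centre of each square there is a disc of radius $r/2$ on which $v=-U(x_1)$.
In two dimensions the means of $v$ over this disc and over $q$ differ by at most $C|\log r|^{1/2}\|\nabla v\|_{L^2(q)}$. Thus
$$|U(x_1)|^2\leq CM^2\|v\|^2_{L^2(q)}+C|\log r|\,\|\nabla v\|^2_{L^2(q)} .$$
We average over the squares, and integrate over these values of $x_1$ and over time. By \eqref{Scal},
$$\frac12\int_0^t\!\!\int|U|^2+o(1)\leq C\int_0^t\!\!\int|v|^2+\frac{C\nu}{\gamma}\int_0^t\!\!\int|\nabla v|^2 ,$$
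which contradicts \eqref{Dis}. Theorem \ref{Sharp} is proved.

\begin{Remark}
The grid and $u_0$ are also invariant under the reflection in the plane $x_3=0$, and no open ball meets the planes $x_3=0$ and $x_3=1/2$. Imposing this symmetry in the Galerkin method gives the same example in the slab of \cite{BFRZ}.
\end{Remark}

\subsection{A fake layer in the meridian plane}

From now on we set
$$K:=r^{-1/100},\qquad R:=r^{7/12} .$$
Under \eqref{Cond} and \eqref{Hyp} we have $N\leq K/r$ for small $r$. In the next statement the points $y_n$, which we call centres, may coincide.

\begin{Proposition}
\label{Plane}
Let $G\in C_c^\infty(Q)$ and let $Q'\subset Q$ be a compact neighbourhood of its support.
Let $y_n:[0,T]\to\R^2$ be finitely many Lipschitz curves with $|y_n'|\leq v_n(t)$. Assume that at each time at most $N\leq K/r$ of them lie in $Q$, and that for almost every $t$,
\begin{equation}
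\label{Speed}
\sum_{y_n\in Q}v_n\leq N^{5/6}r^{-1/2}E(t),\qquad\sum_{n\in I}v_n^4\leq r^{-2}E(t)^4 ,
\end{equation}
for any set $I$ of centres in $Q$ with mutual distances at least $2r$.

Then for small $r$ there is a Lipschitz function $w(t,y)$, supported in $[0,T]\times Q'$, such that $G-w(t,\cdot)$ is constant on each disc $\D(y_n(t),2r)$ and
\begin{gather}
\label{P1}
|w|\leq C,\qquad\|w\|^2_{L^2}\leq CK^4r,\\
\label{P2}
\|w\|^2_{H^{1/2}}\leq CNr/|\log r|,\\
\label{P3}
|\partial_tw|\leq Cr^{-3/2}E(t),\\
\label{P4}
\Big|\int_Q\partial_tw\,F\Big|\leq Cr^{1/100}E(t)\|F\|_{C^{1/2}(Q)}\quad\text{for all }F\in C^{1/2}(Q).
\end{gather}
The constant $C$ and the bound on $r$ depend only on $G$, $Q'$ and $Q$. The function $w(t,\cdot)$ depends continuously on the points $y_n(t)$.
\end{Proposition}

\begin{proof}
The function $w$ will be supported within distance $R$ of the support of $G$, and only the centres within distance $4R$ of this support will matter. All sets and norms below are therefore restricted to $Q'$, and only centres in $Q$ are counted. By \eqref{Speed} their speeds are at most $r^{-1/2}E$.

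Let $\xi(\tau):=\min(1,(2-\tau)_+)$. Let $d_i(t,y)$ be the distance from $y$ to the $i$-th nearest centre, or $+\infty$ if there is none.
The function $d_i$ is $1$-Lipschitz in $y$. Almost everywhere, $|\partial_td_i|\leq v_{n(i)}$ for an injective labelling $n(i)$ such that $d_i=|y-y_{n(i)}|$.
A point where $d_i\leq2\ell$ belongs to at least $i$ closed discs of radius $2\ell$ around the centres, so that
\begin{equation}
\label{Cheb}
|\{d_i\leq2\ell\}|\leq4\pi\ell^2N/i\quad\text{for }\ell\leq R .
\end{equation}

\medskip\noindent\emph{Step 1. Crowded regions.}
Let $k:=\lceil K^{-3}(R/r)^2\rceil$ and
$$\theta_0:=\frac1k\sum_{i=k+1}^{2k}\xi(d_i/R).$$
Then $0\leq\theta_0\leq1$, $|\nabla\theta_0|\leq1/R$, $|\partial_t\theta_0|\leq r^{-1/2}E/R$, and $|\{\theta_0\neq0\}|\leq CK^3Nr^2$.
If $\theta_0(y)<1$, the disc $\D(y,R)$ contains fewer than $2k$ centres.
Since the labelling is injective, we also have $|\partial_t\theta_0|\leq(kR)^{-1}\sum_nv_n1_{|y-y_n|\leq2R}$. Hence
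\begin{equation}
\label{Top}
\|\partial_t\theta_0\|_{L^1}\leq C\frac Rk N^{5/6}r^{-1/2}E\leq CK^4r^{1/12}E .
\end{equation}

\medskip\noindent\emph{Step 2. Long clusters.}
Let $J:=\lfloor\log_2K\rfloor$, which is comparable to $|\log r|$, and let
$$\ell_j:=6\cdot2^jr,\qquad\Pi_j:=\xi(d_{2^j}/\ell_j),\qquad\theta_1:=\frac1J\sum_{j=1}^J\Pi_j,\qquad G_1:=(1-\theta_0)(1-\theta_1)G .$$
We have $|\nabla G_1|\leq C/(Jr)$.

For $2r\leq\tau\leq3r$ let $O_\tau:=\{d_1<\tau\}$. We call a connected component of $O_\tau$ a cluster. It is long if it contains at least $2^J$ centres, and short otherwise.
A cluster with $i$ centres has diameter at most $6ri$. Moreover $d_{i'}\leq6ri'$ on it for each $i'\leq i$, because each of its points lies in a connected union of $i'$ of its discs.
Consequently $\Pi_j=1$ on this cluster if $2^j\leq i$, whereas the oscillation of $\Pi_j$ on it is at most $i/2^j$ if $2^j>i$.

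It follows that $G_1=0$ on long clusters. A short cluster has diameter at most $6Kr$, and the oscillation of $\theta_1$ on it is at most $2/J$. Since $Kr/R\leq1/J$, we conclude that
\begin{equation}
\label{Osc}
\text{the oscillation of $G_1$ on any cluster is at most $C/J$.}
\end{equation}

\medskip\noindent\emph{Step 3. Short clusters.}
We now flatten $G_1$, using clusters of variable thickness in the spirit of \cite{BFRZ}.
For $y\in O_\tau$ let $m_\tau(y)$ be the supremum of $G_1$ on the component of $O_\tau$ containing $y$. For $y\notin O_\tau$ let $m_\tau(y):=G_1(y)$. We set
$$G_2:=\frac1r\int_{2r}^{3r}m_\tau\,d\tau .$$
This function is constant on each disc $\D(y_n,2r)$. By \eqref{Osc}, $0\leq m_\tau-G_1\leq C/J$, and $G_2=G_1$ outside $O_{3r}$.

To estimate its derivatives, suppose that two points $P$ and $P'$ of space-time satisfy, for some $\varepsilon<r$ and $\delta$,
\begin{equation}
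\label{Inter}
G_1(P)\leq G_1(P')+\delta,\qquad m_\tau(P)\leq m_{\tau+\varepsilon}(P')+\delta\quad\text{for }2r<\tau<3r-\varepsilon .
\end{equation}
We integrate in $\tau$, and use $0\leq m_\tau-G_1\leq C/J$ on the two remaining intervals of length $\varepsilon$. This gives
\begin{equation}
\label{Inter2}
G_2(P)\leq G_2(P')+\delta+C\varepsilon/(Jr).
\end{equation}

Take first $P=(t,y)$ and $P'=(t,y')$, with $\varepsilon=|y-y'|$. If $y\in O_\tau$ then the segment $[y,y']$ lies in $O_{\tau+\varepsilon}$. Hence \eqref{Inter} holds with $\delta=C\varepsilon/(Jr)$, and
\begin{equation}
\label{GradG2}
|\nabla G_2|\leq C/(Jr).
\end{equation}

Take next $P=(t,y)$ and $P'=(t',y)$, with $t'$ so close to $t$ that no centre moves by $r$.
Let $\varepsilon$ be the largest displacement of the centres which are within distance $20Kr$ of $y$ at time $t$, and let $\varepsilon'$ be the largest displacement of the centres in $Q$. Then
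$$\delta:=\sup_{\D(y,6Kr)}|G_1(t,\cdot)-G_1(t',\cdot)|\leq C(\varepsilon/r+\varepsilon'/R).$$
If $y$ is outside $O_\tau(t)$ or in a long cluster, then $m_\tau(P)=G_1(P)$ and \eqref{Inter} is clear.
If $y$ is in a short cluster, this cluster lies in $\D(y,6Kr)$ and in $O_{\tau+\varepsilon}(t')$, so \eqref{Inter} holds again.
The same is true with $t$ and $t'$ exchanged. By \eqref{Inter2}, $G_2$ is Lipschitz in time and continuous with respect to the centres, and
\begin{equation}
\label{TimeG2}
|\partial_tG_2|\leq C\Big(\frac{v^*}r+\frac{r^{-1/2}E}R\Big),\qquad v^*(y):=\max\{v_n:\ |y-y_n|\leq20Kr\},
\end{equation}
with the convention $\max\emptyset=0$.

\medskip\noindent\emph{Step 4. Restoring the mean.}
Let
$$w_1:=(1-\theta_0)G-G_2=(1-\theta_0)G\theta_1-(G_2-G_1).$$
If $w_1(y)\neq0$, then $d_1(y)\leq12Kr$, and $y$ is within distance $6Kr$ of a point where $\theta_0<1$. Thus
\begin{equation}
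\label{Sparse}
|\{w_1\neq0\}|\leq CK^2Nr^2,\quad\text{and $\D(y,R/2)$ contains fewer than $2k$ centres if $w_1(y)\neq0$.}
\end{equation}
Let $\chi:=1-\xi(d_1/2r)$, which vanishes on the discs $\D(y_n,2r)$ and equals $1$ where $d_1\geq4r$.
Let $\eta\geq0$ be a standard radial mollifier supported in $\D(0,R/8)$.
By \eqref{Sparse}, $\eta*\chi\geq1-Ck(r/R)^2\geq3/4$ wherever $w_1\neq0$. We define
$$c:=\eta*\Big(\frac{w_1}{\max(\eta*\chi,1/2)}\Big),\qquad w:=\theta_0G+w_1-\chi c .$$
Then $G-w=G_2+\chi c$ is constant on each disc $\D(y_n,2r)$, as required.

By \eqref{Sparse}, any disc of radius $R/8$ meets $\{w_1\neq0\}$ in a set of measure at most $Ck(Kr)^2\leq CR^2/K$. Therefore
\begin{equation}
\label{Cbound}
|c|+R|\nabla c|\leq C/K,\qquad\|c\|_{L^2}^2+R^2\|\nabla c\|_{L^2}^2\leq CK^2Nr^2 .
\end{equation}
The bounds \eqref{P1} and \eqref{P3} follow from the estimates obtained so far and from $|\partial_t\chi|\leq v^*/r$.

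\medskip\noindent\emph{Step 5. Proof of \eqref{P2}.}
Say that $f$ is of type $(A,\ell,\mu)$, with $\ell\leq1$, if $|f|+\ell|\nabla f|\leq CA$ and $|\{f\neq0\}|\leq C\mu$. In this case
$$\|f\|^2_{H^{1/2}}\leq\|f\|_{L^2}\|f\|_{H^1}\leq CA^2\mu/\ell .$$
With $f_j:=(1-\theta_0)G\Pi_j$ we have
$$w=\theta_0G-(G_2-G_1)+(1-\chi)c-c+\frac1J\sum_{j=1}^Jf_j .$$
By Step 1, \eqref{GradG2} and \eqref{Cbound}, the first three terms are respectively of type
$$(1,R,K^3Nr^2),\qquad(1/J,r,Nr^2),\qquad(1/K,r,Nr^2).$$
Moreover $\|c\|^2_{H^{1/2}}\leq CK^2Nr^2/R$. So the square of the norm of each of the first four terms is at most $CNr/J^2$.

By \eqref{Cheb}, $f_j$ is of type $(1,\ell_j,Nr\ell_j)$. Hence for $i\leq j$,
$$|(f_i,f_j)_{H^{1/2}}|\leq\|f_i\|_{L^2}\|f_j\|_{H^1}\leq CNr\,2^{-(j-i)/2}.$$
Summing, we get $\|J^{-1}\sum_jf_j\|^2_{H^{1/2}}\leq CNr/J$, and \eqref{P2} follows.

\medskip\noindent\emph{Step 6. Proof of \eqref{P4}.}
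Let $\|F\|_{C^{1/2}(Q)}=1$. The contribution of $\theta_0G$ is bounded by \eqref{Top}. For the other terms we write
$$\int_Q(w_1-\chi c)F=\int_Qw_1\,(F-\bar F),\qquad\bar F:=\frac{\eta*(\chi F)}{\eta*\chi}.$$
Where $w_1\neq0$, $\bar F(y)$ is a weighted mean of $F$ on $\D(y,R/8)$, so $|F-\bar F(y)|\leq CR^{1/2}$ on this disc. Consequently
$$|\partial_t\bar F(y)|=\frac{\big|\eta*\big(\partial_t\chi\,(F-\bar F(y))\big)(y)\big|}{\eta*\chi(y)}\leq CR^{1/2}\,\eta*|\partial_t\chi|(y).$$
Since $\partial_tw_1=0$ almost everywhere on $\{w_1=0\}$, we deduce from \eqref{TimeG2} and \eqref{Sparse} that
\begin{equation}
\label{Fine}
\Big|\int_Q\partial_t(w_1-\chi c)F\Big|\leq CR^{1/2}\Big(\frac1r\int_{Q'}v^*+\frac{r^{-1/2}E}{R}K^2Nr^2\Big).
\end{equation}
Tile the plane by squares of side $Kr$, and select the fastest centre in each occupied square. There are at most $N$ selected centres, and they split into four families with mutual distances at least $2r$. By H\"older's inequality and \eqref{Speed},
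$$\int_{Q'}v^*\leq C(Kr)^2\sum_{\text{selected}}v_n\leq C(Kr)^2N^{3/4}r^{-1/2}E .$$
As $N\leq K/r$, the right hand side of \eqref{Fine} is at most $C(K^{11/4}r^{1/24}+K^3r^{5/24})E$. This quantity and \eqref{Top} are both at most $Cr^{1/100}E$.
\end{proof}

\subsection{A Kato type fake layer for the cloud}

\begin{Proposition}
\label{Fake}
Let $u$ be a weak solution with $\rho_n\leq\bar\rho$, $N\leq K/r$ and $r$ small. Let $\varphi$ be of the form \eqref{Form}. Then there is a field $v_F$ such that $\varphi-v_F$ is admissible and, for almost every $t$,
\begin{gather}
\label{F1}
\|v_F\|_{L^3}\leq Cr^{1/4},\\
\label{F2}
\|\nabla v_F\|^2_{L^2}\leq CNr/|\log r|,\\
\label{F3}
\Big|\int\rho u\cdot\partial_tv_F\Big|\leq Cr^{1/100}\big(1+\|u\|^2_{H^1}\big).
\end{gather}
The constant $C$ and the bound on $r$ depend only on $\bar\rho$ and on the representation \eqref{Form}.
\end{Proposition}

\begin{proof}
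Fix $\alpha\in\A$. Consider the lifts to $\R^3$ of the curves $h_n$, and keep the finitely many which enter $\pi_\alpha^{-1}(Q)$. We still denote them by $h_n$, and we set $y_n:=\pi_\alpha(h_n)$ and $v_n:=|h_n'|$.
At each time at most $N$ of the $y_n$ lie in $Q$. Let us check \eqref{Speed} with $E=C\|u\|_{H^1}$.

The velocity $h_n'$ is the mean of $u$ on $B_n$. As the balls are disjoint,
\begin{equation}
\label{Balls}
r^3\sum_{y_n\in Q}v_n\leq\int_{\bigcup B_n}|u|\leq C(Nr^3)^{5/6}\|u\|_{L^6},
\end{equation}
which gives the first bound.

For $y$ near $\overline Q$, let $\Lambda(y)$ be the supremum of $|u|$ on the circle $\pi_\alpha^{-1}(y)$.
Then $\Lambda(y)^4$ is at most a constant times the integral of $|u|^4+|u|^3|\nabla u|$ on this circle. Integrating in $y$ we get
$$\int\Lambda^4\,dy\leq C\big(\|u\|_{L^4}^4+\|u\|_{L^6}^3\|\nabla u\|_{L^2}\big)\leq C\|u\|_{H^1}^4 .$$
Each circle meets $B_n$ in an arc of length at most $Cr$, so $v_n\leq Cr^{-2}\int_{\D(y_n,r)}\Lambda$ and $r^2v_n^4\leq C\int_{\D(y_n,r)}\Lambda^4$. Summing over disjoint discs gives the second bound.

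Let $w_\alpha$ be given by Proposition \ref{Plane}. It depends continuously on $\alpha$, and we define
$$v_F:=\int_\A a(t,\alpha)\,S_\alpha w_\alpha\,d\alpha .$$
Each swirl $S_\alpha(G-w_\alpha)$ is divergence free, rigid in every $B(h_n,2r)$, and Lipschitz uniformly in $\alpha$. Hence $\varphi-v_F$ is admissible.
The estimate \eqref{F1} follows from \eqref{P1}, since $(K^4r)^{1/3}\leq r^{1/4}$. The estimate \eqref{F2} follows from \eqref{P2} and \eqref{Sm2}.

It remains to prove \eqref{F3}. The part of $\partial_tv_F$ which contains $\partial_ta$ satisfies \eqref{F1}. Let $f:=\int_\A a\,S_\alpha\partial_tw_\alpha\,d\alpha$ be the other part.
By \eqref{Dual}, \eqref{P4}, the embedding $H^{3/2}(Q)\subset C^{1/2}(Q)$ and \eqref{Sm1},
$$\Big|\int u\cdot f\Big|\leq Cr^{1/100}\|u\|_{H^1}\int_\A\|X_\alpha u\|_{C^{1/2}(Q)}\,d\alpha\leq Cr^{1/100}\|u\|^2_{H^1}.$$
By \eqref{P3} and the second inequality in \eqref{Balls},
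$$\Big|\int(\rho-1)u\cdot f\Big|\leq Cr^{-3/2}(Nr^3)^{5/6}\|u\|^2_{H^1}\leq CKr^{1/6}\|u\|^2_{H^1}.$$
This proves \eqref{F3}.
\end{proof}

\section{Core of the proof of Theorem \ref{Main}}
\label{Core}

In both parts of the theorem $u_0$ is bounded in $L^2$. Thus \eqref{Energy}, \eqref{Hyp} and Gronwall's lemma give
\begin{equation}
\label{Bound}
\|u\|^2_{L^\infty(0,T;L^2)}+\nu\int_0^T\|u\|^2_{H^1}\leq C .
\end{equation}
For a divergence free field $\varphi$ we consider the defect in the Navier-Stokes equations without balls,
$$\mathcal E(t,\varphi):=\Big[\int u\cdot\varphi\Big]_0^t-\int_0^t\!\!\int\Big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi+g\cdot\varphi\Big).$$
In this section we prove that for every smooth divergence free $\varphi$,
\begin{equation}
\label{Defect}
\mathcal E(\cdot,\varphi)\to0\quad\text{in }L^\infty(0,T).
\end{equation}
By \eqref{Bound} we have $|\mathcal E(t,\varphi)|\leq C\|\varphi\|_{C^1}$, uniformly along the sequence. By Proposition \ref{Dense} we may therefore assume that $\varphi$ is a fixed field of the form \eqref{Form}.

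We apply \eqref{WeakF} to $\varphi-v_F$, which is allowed by Remark \ref{Lip} and Proposition \ref{Fake}.
In the balls the gradient of this field is skew symmetric, so $\rho$ can be replaced by $1$ in the convective term. We obtain $\mathcal E=R_1+\dots+R_5$, where
\begin{align*}
R_1&:=-\Big[\int(\rho-1)u\cdot\varphi\Big]_0^t+\int_0^t\!\!\int(\rho-1)(u\cdot\partial_t\varphi+g\cdot\varphi),\\
R_2&:=\Big[\int\rho u\cdot v_F\Big]_0^t-\int_0^t\!\!\int\rho g\cdot v_F,\\
R_3&:=-\int_0^t\!\!\int u\otimes u:\nabla v_F,\\
R_4&:=-\int_0^t\!\!\int\rho u\cdot\partial_tv_F,\\
R_5&:=\nu\int_0^t\!\!\int\nabla u:\nabla v_F .
\end{align*}
The balls have total volume $CNr^3\to0$, so $|R_1|\leq C(Nr^3)^{1/2}$ by \eqref{Bound}.
The bound \eqref{F1} holds at all times, since $v_F$ is continuous, and gives $|R_2|\leq Cr^{1/4}$.

In $R_3$ we integrate by parts, which yields
$$|R_3|\leq\int_0^T\|u\|_{L^6}\|\nabla u\|_{L^2}\|v_F\|_{L^3}\leq Cr^{1/4}/\nu .$$
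By \eqref{F3} and \eqref{Bound}, $|R_4|\leq Cr^{1/100}/\nu$. These two terms tend to $0$ because $\nu\geq r^{1/200}$.

Finally, by the Cauchy-Schwarz inequality, \eqref{Bound} and \eqref{F2},
$$|R_5|\leq C\Big(\frac{\nu Nr}{|\log r|}\Big)^{1/2},$$
which tends to $0$ by \eqref{Cond}. This proves \eqref{Defect}.

\section{End of the proof of Theorem \ref{Main}}
\label{End}

Assume first that $\nu_0>0$. We apply \eqref{Defect} to a time independent, divergence free Fourier mode.
It shows that each Fourier coefficient of $u$ differs by $o(1)$ in $L^\infty(0,T)$ from a function with bounded Lipschitz norm.
After a diagonal extraction all these coefficients converge in $L^\infty(0,T)$. By \eqref{Bound} the high frequencies are uniformly small in $L^2((0,T)\times\T^3)$.
Hence $u$ converges strongly in this space, and weakly in $L^2(0,T;H^1)$. Passing to the limit in \eqref{Defect} gives the weak formulation of \eqref{Lim} with initial data $U_0$.

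For the second part we compare the energies as in \cite{Kato,Sueur}. Since the volume of the balls vanishes,
$$\frac12\int\rho|u-U|^2=\frac12\int\rho|u|^2-\int u\cdot U+\frac12\int|U|^2+o(1),$$
uniformly in time. We use \eqref{Energy} for the first term, \eqref{Defect} with $\varphi=U$ for the second one, and \eqref{Lim} to express $\partial_tU$. For almost every $t$ we obtain
\begin{multline*}
\frac12\int\rho|u-U|^2(t)+\nu\int_0^t\!\!\int|\nabla(u-U)|^2\\
\leq o(1)-\int_0^t\!\!\int\big((u-U)\cdot\nabla U\big)\cdot(u-U)+(\nu-\nu_0)\int_0^t\!\!\int\Delta U\cdot(u-U).
\end{multline*}
The last term is $o(1)$ by \eqref{Bound}. As $\rho\geq\bar\rho^{-1}$, Gronwall's lemma concludes the proof.

\section{Appendix.}

\subsection{Proof of Proposition \ref{Smooth}}

For a scalar function $f$ and a polynomial $q(s,e,\sigma)$, let
$$X^q_\alpha f(s,z):=\int_{S^2\cap e^\perp}q(s,e,\sigma)f(b+ze+s\sigma)\,d\sigma .$$
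For fixed $(e,s,z)$ this is a Fourier multiplier in the variable $b$. Its symbol at the frequency $\zeta$ is
$$\exp(iz\,\zeta\cdot e)\int_{S^2\cap e^\perp}q\,\exp(is\,\zeta\cdot\sigma)\,d\sigma .$$
By stationary phase on the circle, it is bounded by $C(1+|\zeta\wedge e|)^{-1/2}$ for $(s,z)\in Q$. Moreover
$$\int_{S^2}\frac{de}{1+|\zeta\wedge e|}=2\pi\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{1+|\zeta|\sin\vartheta}\leq\frac C{1+|\zeta|}.$$
Parseval's identity in $b$ therefore gives
\begin{equation}
\label{Half}
\int_\A\|X^q_\alpha f\|^2_{L^2(Q)}\,d\alpha\leq C\|f\|^2_{H^{-1/2}} .
\end{equation}
The derivatives of $X_\alpha u$ in $(s,z)$ are sums of such operators applied to $u$ and to its derivatives. Hence $u\mapsto(X_\alpha u)_\alpha$ is bounded from $H^{-1/2}$ to $L^2(\A;L^2(Q))$, and from $H^{3/2}$ to $L^2(\A;H^2(Q))$. Interpolation gives \eqref{Sm1}.

Let $\psi\in C_c^\infty(Q)$ be equal to $1$ on $Q'$, and let $\mathcal Bw:=\int_\A S_\alpha(\psi w_\alpha)\,d\alpha$.
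By \eqref{Dual} and the dual of \eqref{Half}, $\mathcal B$ is bounded from $L^2(\A;L^2(\R^2))$ to $H^{1/2}$.
The derivatives of $\mathcal Bw$ are sums of adjoints of operators $X^q$, applied to $\psi w_\alpha$ and to its first derivatives. So $\mathcal B$ is also bounded from $L^2(\A;H^1(\R^2))$ to $H^{3/2}$. Interpolation gives \eqref{Sm2}.

\subsection{The two dimensional case}

Definition \ref{Weak} makes sense for discs in $\T^2$, and we have the following result.

\begin{Theorem}
\label{TwoD}
Let $\nu>0$ be fixed and $\bar\rho^{-1}\leq\rho_n\leq\bar\rho$. In $\T^2$, both conclusions of Theorem \ref{Main} hold if $Nr|\log r|^{1/2}\to0$. They fail for some sequence with $Nr\to1$.
\end{Theorem}

\begin{proof}
The swirls are now $S_bw:=w(|x-b|)(x-b)^\perp$, with $b\in\T^2$. Proposition \ref{Dense} holds with a stream function and a radial mollifier which is constant near the origin.

Fix $b$, and let $s_1\leq\dots\leq s_N$ be the distances from $b$ to the centres. Set
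$$\tau_1:=s_1-2r,\qquad\tau_i:=\max(s_i-2r,\ \tau_{i-1}+4r).$$
The intervals $[\tau_i,\tau_i+4r]$ have disjoint interiors, and their union $Y$ contains each interval $[s_i-2r,s_i+2r]$. Moreover
$$|\tau_i'|\leq\max_n|h_n'|\leq C|\log r|^{1/2}\|u\|_{H^1}.$$
We collapse $Y$, as in classical constructions of Lipschitz functions adapted to a small set (see for instance \cite{ACP}), by setting
$$\Psi(s):=s-\sum_i\min\big((s-\tau_i)_+,4r\big),\qquad w_b:=G-G\circ\Psi .$$
Then $G-w_b$ is constant on each $[s_i-2r,s_i+2r]$, and
$$|w_b|+\|\partial_sw_b\|^2_{L^2}\leq CNr,\qquad|\partial_tw_b|\leq C|\log r|^{1/2}\|u\|_{H^1}1_Y .$$
Define $v_F$ as in Proposition \ref{Fake}. Then $\|v_F\|_{L^\infty}+\|\nabla v_F\|^2_{L^2}\leq CNr$.
The integrals of $|u|$ on the circles involved are bounded by $C\|u\|_{H^1}$, so that
$$\Big|\int\rho u\cdot\partial_tv_F\Big|\leq C|\log r|^{1/2}\big(Nr+(Nr^2)^{1/2}\big)\big(1+\|u\|^2_{H^1}\big).$$
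These bounds make $R_1,\dots,R_5$ tend to $0$ in Section \ref{Core}, and Section \ref{End} is unchanged.

For the counterexample, let $1/(2r)$ be an integer. Put discs of density $1$ at the points of $(2r\Z)^2$ which lie on the two axes, so that $Nr\to1$. Let $g=0$ and
$$U:=e^{-8\pi^2\nu t}\,\nabla^\perp(\sin2\pi x_1\sin2\pi x_2).$$
The stream function vanishes on the axes. Cutting it off evenly at a distance of order $r$ from them gives odd data $u_0$ which vanish near the discs and tend to $U(0)$ in $L^2$.
As in Section \ref{Easy}, there is a weak solution with the discs at rest, and its convergence to $U$ in $L^2$ would imply \eqref{Dis}.
This contradicts the trace theorem, since $u$ vanishes on the axes and $U$ does not.
\end{proof}

\end{document}
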